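\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Li}{\bm{L^\infty}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the scale-invariant convergence rate\\ for locally periodic parabolic systems}
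\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Xu's $O(\ve)$ error estimate in $L^2(0,T;L^{2d/(d-1)}(\Omega))$ for parabolic systems with locally periodic coefficients of critical regularity. The coefficients are frozen on each period cell, so no smoothing operator is needed. A single trace inequality then controls the boundary layers and the slow variation of the coefficients. The argument also closes a gap in the original proof, which uses a $\mathrm{VMO}_x$ property that the hypotheses do not imply.

\medskip\noindent
\emph{Keywords:} homogenization, parabolic systems, locally periodic coefficients, trace inequality.\quad \emph{MSC:} 35B27.
\end{abstract}

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^d$ with $d\ge2$ and a time $T>0$, and put $\Omega_T=\Omega\times(0,T)$. This note concerns the speed of convergence, as $\ve\to0$, of the $\R^m$-valued solutions of
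\begin{equation}\label{eq:main}
\partial_tu_\ve+\cL_\ve u_\ve=f\ \text{ in }\Omega_T,\qquad u_\ve=g\ \text{ on the parabolic boundary}.
\end{equation}
Here $\cL_\ve=-\dv(A^\ve\nabla)$ and $A^\ve(x,t)=A(x,t;x/\ve,t/\ve^2)$. The matrix $A(x,t;y,\tau)$ acts on $\R^{m\times d}$, has period $1$ in $(y,\tau)$, and satisfies
\begin{equation}\label{eq:ell}
|A|\le1/\mu,\qquad A\xi\cdot\xi\ge\mu|\xi|^2
\end{equation}
for some $\mu\in(0,1]$. We regard $A$ and $\nabla_xA$ as strongly measurable maps from $\Omega_T$ to $\Li=L^\infty(\T^{d+1})$, whose norm is written $\|\cdot\|_\infty$. With $D(t,t')=\esssup_x\|A(x,t)-A(x,t')\|_\infty$, the smoothness assumption is
\begin{equation}\label{eq:H}
[A]:=\Big(\int_0^T\!\!\int_0^T\frac{D(t,t')^2}{|t-t'|^2}\,dt\,dt'\Big)^{1/2}+\esssup_{0<t<T}\|\nabla_xA(\cdot,t)\|_{L^d(\Omega;\Li)}<\infty .
\end{equation}
This is the class $\mathscr H(\Omega_T;\Li)$ of \cite{Xu}. The limit $u_0$ solves \eqref{eq:main} with $\cL_0=-\dv(\widehat A\nabla)$ in place of $\cL_\ve$, where $\widehat A(x,t)$ is the effective matrix of the periodic field $A(x,t;\cdot,\cdot)$; see \cite{BLP} and Section \ref{sec:corr}.

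For purely periodic coefficients, Geng and Shen \cite{GS} proved the $O(\ve)$ rate in $L^2(\Omega_T)$. Niu and Xu \cite{NX} raised the spatial exponent to $2d/(d-1)$, following Shen's elliptic estimate \cite{Shen}. Geng and Niu \cite{GN} obtained $L^2$ rates for locally periodic coefficients that are Lipschitz in $x$ and $\frac12$-H\"older in $t$. Locally periodic elliptic problems are treated in \cite{Sen1,Sen2}, and random parabolic ones in \cite{GX}. Under the critical assumption \eqref{eq:H}, the following is the main theorem of Xu \cite{Xu}. We know of no proof other than the original one.

\begin{theorem}\label{thm:main}
Let $\Omega$ be of class $C^{1,1}$, let $A$ satisfy \eqref{eq:ell} and \eqref{eq:H}, and put $p=\frac{2d}{d-1}$, $q=\frac{2d}{d+1}$. If $u_0\in L^2(0,T;W^{2,q}(\Omega))$ and $\partial_tu_0\in L^2(0,T;L^q(\Omega))$, then for every $\ve>0$
\begin{equation}\label{eq:rate}
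\|u_\ve-u_0\|_{L^2(0,T;L^p(\Omega))}\le C\ve\,\cN,
\end{equation}
where
\[
\cN=\|\nabla u_0\|_{L^2(0,T;L^p(\Omega))}+\|\nabla^2u_0\|_{L^2(0,T;L^q(\Omega))}+\|\partial_tu_0\|_{L^2(0,T;L^q(\Omega))}.
\]
The constant $C$ depends only on $d$, $m$, $\mu$, $[A]$, the shape of $\Omega$, and a lower bound for $T/(\diam\Omega)^2$.
\end{theorem}

Since $p=dq/(d-q)$, the right side of \eqref{eq:rate} is equivalent to that of \cite[Theorem 1.1]{Xu}. There the constant may depend on $\Omega$ and on $A$ itself, hence on the interval $(0,T)$ on which $A$ is given. Some dependence on $T$ enters that proof too: time-independent functions show that the embedding in \cite[Lemma 3.9]{Xu} is not uniform as $T\to0$.

The proof in \cite{Xu} mollifies the corrector $\chi(x,t;y,\tau)$ in $(x,t)$. Much of its length goes into commutator estimates for this mollifier in norms with four exponents. It also needs a special flux corrector, a Littlewood--Paley argument, and the mixed-norm theory of systems with $\mathrm{VMO}_x$ coefficients. None of these appears below. Our argument has two parts.

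First, we replace $A$ and $\nabla u_0$ by their averages on each period cell, and glue the resulting periodic flux correctors with a partition of unity. The divergence of the glued field supplies the corrector term. On each cell, the residual has quadratic mean at most $C(E+\lambda M)$. Here $M$ and $E$ are the size and the oscillation of $\nabla u_0$ near the cell, and $\lambda$ is the oscillation of $A$ plus the indicator function of the boundary layer. From then on only these step functions have to be estimated.

Second, the measure $\ve^{-1}\lambda\,dx\,dt$ gives mass at most $Cr^{d+1}$ to a parabolic cube of side $r\ge\ve$. We show that $M$ is square integrable against every measure with this growth. This one inequality covers the lateral layer, the two temporal layers, the variation of $A$ and the $L^2_tL^p_x$ bound, both for $u_0$ and for the dual solution. The duality argument then takes a few lines.

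The second part also repairs the original proof. The regularity of the dual solution in \cite[Lemma 4.2]{Xu} is deduced from the claim that \eqref{eq:H} puts $\widehat A$ in $\mathrm{VMO}_x$. This claim is false (Remark \ref{rem:vmo}). We use instead that, at every point, the oscillation of $A$ is small on average over the dyadic scales.

Several ideas are borrowed. Expansions built from local averages of the gradient appear in \cite{Griso,FN,AD}. The flux corrector is that of \cite{GS}, and the duality scheme comes from \cite{Sus,Shen}. Measuring gradients in $L^2$ on small cubes and in $L^p$ across them is standard in large-scale regularity \cite{ADan}. The telescoping in Lemma \ref{lem:point} follows X.-J.~Wang \cite{Wang}. The trace inequality is of Adams type, and its proof uses arguments of Hedberg and Wolff \cite{AH}. For elliptic systems, Lan \cite{Lan} recently proved estimates whose constants depend on the $W^{1,d}$ norm of the coefficients and not on their VMO modulus. Section \ref{sec:grad} exhibits the same phenomenon in a parabolic setting, without using his results.

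Section \ref{sec:pre} lists the classical estimates that we quote, and treats the correctors and the oscillation of $A$. Section \ref{sec:grad} proves the trace inequality. Section \ref{sec:rates} contains the gluing and the proof of Theorem \ref{thm:main}.

We write $L^{a,b}$ for $L^a_tL^b_x$, $a'$ for the conjugate exponent, $\fint$ for an average, and $\nabla$ for the spatial gradient. Constants $C$ have the dependence stated in Theorem \ref{thm:main}, and a subscript records any further dependence.

\section{Preliminaries and correctors}\label{sec:pre}

\subsection{Normalization and dyadic cubes}

Both \eqref{eq:rate} and $[A]$ are invariant under parabolic dilations, if $\ve$ is dilated together with $x$. So we may assume that $1\le\diam\Omega<2$ and $\ve=2^{-n}$ with $n\in\mathbb Z$. The difference $u_\ve-u_0$ has zero data on the parabolic boundary, and
\begin{equation}\label{eq:diff}
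(\partial_t+\cL_\ve)(u_\ve-u_0)=\dv\big((A^\ve-\widehat A)\nabla u_0\big).
\end{equation}
If $n<2$, then \eqref{eq:rate} follows from the energy estimate and $H^1_0(\Omega)\subset L^p(\Omega)$. We assume $n\ge2$.

Off a null set, $A$ is a uniform limit of countably valued maps. Passing to this limit defines $A^\ve$, in agreement with the precise representative used in \cite{Xu}. It also shows that, for each $\sa\in\Li$,
\begin{equation}\label{eq:meas}
|A^\ve(x,t)-\sa(x/\ve,t/\ve^2)|\le\|A(x,t)-\sa\|_\infty\quad\text{a.e.}
\end{equation}

We extend $A$ to all $(x,t)\in\R^{d+1}$. Let $\tilde A$ be its even reflection across $\partial\Omega$, $t=0$ and $t=T$. Take $\zeta\tilde A+(1-\zeta)\mathrm{Id}$, where $\zeta=\zeta_1(x)\zeta_2(t/T)$ is a cut-off equal to $1$ on $\Omega_T$. This preserves \eqref{eq:ell}, and the analogue of $[A]$ on $\R^{d+1}$ is at most $C$. From now on $A$, $\widehat A$ and $D$ refer to the extension, and $\Cyl=\Omega\times\R$.

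For $j\ge0$ let $\D_j$ be the grid of parabolic dyadic cubes $Q$ with side $r_Q=2^{-j}$ in space and $4^{-j}$ in time. The cubes of $\D_n$ are the period cells. Let $Q^*$ be the open box concentric with $Q$ whose sides are three times as long. Define
\[
\|G\|_Q=\Big(\frac1{|Q|}\int_{Q^*\cap\Cyl}|G|^2\Big)^{1/2},\qquad
M_Q(v)=\|\nabla v\|_Q,\qquad
E_Q(v)=\inf_{\xi\in\R^{m\times d}}\|\nabla v-\xi\|_Q .
\]
Given a point, $Q_j$ denotes the cube of $\D_j$ that contains it. Note that $Q_{j+1}^*\subset Q_j^*$, with a margin comparable to their size. Any quantity indexed by cubes defines step functions on $\R^{d+1}$, such as $M_j(v)=M_{Q_j}(v)$ and $E_j(v)=E_{Q_j}(v)$.

\subsection{Classical estimates}

Besides the energy method, the usual Sobolev inequalities and the Hardy--Littlewood maximal theorem, we quote four facts. The first two are embeddings on a box of unit size \cite[Chapter II, \S3]{LSU}:
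\begin{align}
\|w\|_{L^{a,b}}&\le C_{a,b}\big(\|w\|_{L^{\infty,2}}+\|\nabla w\|_{L^2}\big)
&&\text{if }2\le a,b<\infty\text{ and }\tfrac2a+\tfrac db\ge\tfrac d2,\label{eq:emb}\\
\inf_\xi\|\nabla w-\xi\|_{L^2}&\le C\big(\|\nabla^2w\|_{L^q}+\|\partial_tw\|_{L^q}\big).\label{eq:poinc}
\end{align}
For \eqref{eq:poinc}, subtract from $w$ an affine approximation of its time average and apply \cite[Lemma II.3.3]{LSU}. The condition of that lemma is $(d+2)(\frac1q-\frac12)\le1$, which holds because $d\ge2$.

Let $a(x,t)$ be measurable and satisfy \eqref{eq:ell}, possibly with a smaller constant depending only on $d,m,\mu$. Call $h$ \emph{$a$-caloric near $Q$} if it is a finite-energy solution of $\partial_th=\dv(a\nabla h)$ in $Q^*\cap\Cyl$ that vanishes on $Q^*\cap\partial\Cyl$. Suppose this holds for $Q\in\D_j$, and let $P\in\D_{j+1}$, $P\subset Q$. Meyers' estimate \cite{GiS} gives an exponent $\bar q>2$, independent of $a$, $h$ and $Q$, such that
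\begin{equation}\label{eq:meyers}
\Big(\frac1{|P|}\int_{P^*\cap\Cyl}|\nabla h|^{\bar q}\Big)^{1/\bar q}\le C\|\nabla h\|_Q .
\end{equation}
The boundary case follows from the interior one by flattening and odd reflection. If $a$ is \emph{constant}, the interior and boundary Schauder estimates (see, for example, \cite{DZ}) give
\begin{equation}\label{eq:schauder}
\sup_{P^*\cap\Cyl}|\nabla h|+r_Q^{3/4}\,[\nabla h]_{C^{3/4}(P^*\cap\Cyl)}\le C\|\nabla h\|_Q ,
\end{equation}
where the H\"older seminorm refers to the parabolic distance. We fix $s<\infty$ by $\frac1s+\frac1{\bar q}=\frac12$.

\subsection{Correctors and flux correctors}\label{sec:corr}

Only purely periodic cell problems are needed. Let $\sa\in\Li$ satisfy \eqref{eq:ell} and let $\xi\in\R^{m\times d}$. The corrector $\chi$ is the periodic solution with mean zero of $\partial_\tau\chi=\dv(\sa(\xi+\nabla\chi))$. Put
\[
\widehat\sa\,\xi=\int_{\T^{d+1}}\sa(\xi+\nabla\chi),\qquad J=\sa(\xi+\nabla\chi)-\widehat\sa\,\xi .
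\]
Testing the equation with $\chi$ shows that $\widehat\sa$ is bounded and elliptic. Testing this equation and the adjoint one with each other's solutions shows that $\sa^*(y,-\tau)$ has effective matrix $\widehat\sa^{\,*}$. For a matrix $\sigma=(\sigma_{kl})_{k,l\le d+1}$ with entries in $\R^m$, write $(\Div\sigma)_l=\sum_k\partial_k\sigma_{kl}$, where $\partial_{d+1}$ is the time derivative.

\begin{lemma}\label{lem:corr}
There is a periodic skew-symmetric $\sigma$ with $\Div\sigma=(J,-\chi)$ such that, on $\T^{d+1}$,
\begin{equation}\label{eq:corr1}
\|\sigma\|_{H^1}+\|\sigma\|_{L^p}+\|\chi\|_{L^p}+\|\nabla\chi\|_{L^{\bar q}}\le C|\xi| .
\end{equation}
If $\chi_1,\sigma_1$ belong to a second pair $(\sa_1,\xi_1)$, then
\begin{equation}\label{eq:corr2}
|\widehat\sa\,\xi-\widehat{\sa_1}\,\xi_1|+\|\sigma-\sigma_1\|_{H^1}+\|\nabla(\chi-\chi_1)\|_{L^2}\le C\big(|\xi-\xi_1|+\|\sa-\sa_1\|_\infty|\xi|\big).
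\end{equation}
\end{lemma}

\begin{proof}
The field $Y=(J,-\chi)$ has mean zero and is divergence free on $\T^{d+1}$. With $\Delta$ the Laplacian of $\T^{d+1}$, set $\sigma_{kl}=\Delta^{-1}(\partial_kY_l-\partial_lY_k)$. Then $\Div\sigma=Y$ and $\|\sigma\|_{H^1}\le C\|Y\|_{L^2}$. The integral $\int\chi\,dy$ is constant in $\tau$, hence zero, so Poincar\'e's inequality applies to $\chi$. Now \eqref{eq:corr1} follows from the energy estimate, the embedding $H^1(\T^{d+1})\subset L^p$, \eqref{eq:emb} with $a=b=p$, and the interior case of \eqref{eq:meyers} for $\xi y+\chi$. For \eqref{eq:corr2}, apply the energy estimate to
\[
\partial_\tau(\chi-\chi_1)-\dv\big(\sa_1\nabla(\chi-\chi_1)\big)=\dv\big(\sa_1(\xi-\xi_1)+(\sa-\sa_1)(\xi+\nabla\chi)\big),
\]
and use that $\sigma$ is linear in $Y$.
\end{proof}

\subsection{Oscillation of the coefficients}

Define
\[
A_Q=\fint_QA\,dx\,dt\in\Li,\qquad \omega_Q=\Big(\fint_{Q^*}\|A-A_Q\|_\infty^s\,dx\,dt\Big)^{1/s}\le C .
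\]
The next lemma contains all that we use of \eqref{eq:H}.

\begin{lemma}\label{lem:osc}
Let $0\le i\le l$. For every $Q\in\D_i$,
\begin{equation}\label{eq:osc1}
\fint_Q\omega_l^2\le C4^{-(l-i)} .
\end{equation}
For every $\gamma>0$, and at every point,
\begin{equation}\label{eq:osc2}
\sum_{j=i}^l\omega_j\le\gamma(l-i)+C_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
For an interval $I$ put $A^I(x)=\fint_IA(x,t)\,dt$ and $[A]_I^2=\int_I\int_ID(t,t')^2|t-t'|^{-2}$. Then $\|\nabla A^I\|_{L^d(\R^d;\Li)}\le C$. The Poincar\'e--Sobolev inequalities hold for $A^I$, since they follow from the pointwise bound by the Riesz potential of $\|\nabla A^I\|_\infty$. When bounding the mean oscillation of $A$ from above, we may replace $A_Q$ by any element of $\Li$, at the cost of a constant factor.

Let $P^*=B\times I$. The function $t\mapsto\esssup_x\|A(x,t)-A^I(x)\|_\infty$ has quadratic mean and $H^{1/2}(I)$ seminorm at most $[A]_I$. Comparing $A$ with $A^I$ and then with $\fint_BA^I$, and using $H^{1/2}(I)\subset L^s(I)$ and $W^{1,d}(B)\subset L^s(B)$, we get
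\[
\omega_P\le C[A]_I+C\|\nabla A^I\|_{L^d(B;\Li)} .
\]
With $L=2^{l-i}$, the cubes $P\in\D_l$ inside $Q$ involve $L^d$ boxes $B$ and $L^2$ intervals $I$, with bounded overlap. We have $\sum_I[A]_I^2\le C$. For each $I$, H\"older's inequality gives $\sum_B\|\nabla A^I\|^2_{L^d(B;\Li)}\le CL^{d-2}$. Hence $\sum_P\omega_P^2\le CL^d$, which is \eqref{eq:osc1}.

For \eqref{eq:osc2}, write $Q_j^*=B_j\times I_j$ and $\theta_j^2=\fint_{I_j}\fint_{I_j}D^2$. Since $\sum_j|I_j|^{-2}\mathbf 1_{I_j\times I_j}\le C|t-t'|^{-2}$, we have $\sum_j\theta_j^2\le C$. Consider a block of $N$ indices $k\le j<k+N$. As $A$ is bounded, comparison with $A^{I_k}$ gives
\[
\omega_j^s\le C\fint_{Q_j^*}\|A-A_{Q_j}\|_\infty\le C4^N\theta_k+C2^{j(d-1)}\int_{B_j}\|\nabla A^{I_k}\|_\infty .
\]
The $B_j$ are nested, so the sum of $2^{j(d-1)}\mathbf 1_{B_j}$ over the block has $L^{d'}$ norm at most $CN^{1-1/d}$. Therefore
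\[
\sum_{j=k}^{k+N-1}\omega_j^s\le CN4^N\theta_k+CN^{1-1/d}\le C_N\theta_k^2+CN^{1-1/d}.
\]
Adding consecutive blocks yields $\sum_{j=i}^l\omega_j^s\le CN^{-1/d}(l-i)+C_N$. Finally use $\omega_j\le\frac\gamma2+C_\gamma\omega_j^s$ and take $N$ large.
\end{proof}

\begin{remark}\label{rem:vmo}
The oscillation itself need not tend to zero with the scale. Points have zero $H^{1/2}$ capacity in $\R$. So there are $r_k\to0$ and Lipschitz functions $0\le\vartheta_k\le1$, with disjoint supports in $(0,T)$, such that $[\vartheta_k]_{H^{1/2}}\le2^{-k}$ and $\vartheta_k=1$ on an interval $I_k$ of length $r_k^2$. Take $x_0\in\Omega$ and a nonzero $\psi\in C_c^\infty(B(0,1))$ with $0\le\psi\le1$. Then
\[
A=\widehat A=\Big(1+\sum_k\vartheta_k(t)\,\psi\Big(\frac{x-x_0}{r_k}\Big)\Big)\mathrm{Id}
\]
satisfies \eqref{eq:ell} and \eqref{eq:H}. Its mean oscillation in $x$ over $B(x_0,r_k)\times I_k$ is positive and independent of $k$. Thus $\widehat A\notin\mathrm{VMO}_x$.
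\end{remark}

\section{Gradient estimates and boundary layers}\label{sec:grad}

Let $F\in L^{2,q}(\Cyl)$, extended by zero, and let $v\in L^2(\R;H^1_0(\Omega))$ solve
\begin{equation}\label{eq:v}
\partial_tv+\cL_0v=F\quad\text{in }\Cyl .
\end{equation}
Since $q=p'$, testing with $v$ gives $\|\nabla v\|_{L^2}\le C\|F\|_{L^{2,q}}$. We abbreviate $M_j=M_j(v)$ and $E_j=E_j(v)$.

\subsection{Freezing the coefficients}

Fix $\alpha\in(q,2)$, and then $\beta\in(1,q)$ so close to $q$ that
\begin{equation}\label{eq:exp}
\frac2\alpha+\frac d\beta\le\frac d2+2,\qquad \kappa:=d-1+\alpha-\frac{\alpha d}\beta>0 .
\end{equation}
This is possible because both inequalities are strict for $\beta=q$: indeed $\frac{d+2}q\le\frac d2+2$, and $\kappa$ then equals $(d-1)(1-\frac\alpha2)$. Put $\eta=1/(2\alpha')$, so that $\eta<\frac14$. We measure the source on a cube by
\[
\rho_Q=r_Q^{1-2/\alpha-d/\beta}\,\|F\|_{L^{\alpha,\beta}(Q^*)},
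\]
except that for $Q\in\D_0$ we add $M_Q(v)$ to the right side.

\begin{lemma}\label{lem:source}
We have
\begin{equation}\label{eq:rho1}
\sum_{j\ge0}2^j\|\rho_j\|_{L^2}^2=\sum_{j\ge0}\sum_{Q\in\D_j}r_Q^{d+1}\rho_Q^2\le C\|F\|_{L^{2,q}}^2 .
\end{equation}
Moreover, for $Q\in\D_i$ and $j\ge i$,
\begin{equation}\label{eq:rho2}
\sum_{P\in\D_j,\,P\subset Q}r_P^{d+1}\rho_P^\alpha\le C2^{-\kappa(j-i)}\,r_Q^{d+1}\rho_Q^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The added terms contribute at most $C\|\nabla v\|_{L^2}^2$ to \eqref{eq:rho1}, and they do not harm \eqref{eq:rho2}. We disregard them. Let $H^\beta$ be the spatial maximal function of $|F|^\beta$, so that $\|H(t)\|_{L^q}\le C\|F(t)\|_{L^q}$. If $Q^*=B\times I$ and $r=r_Q$, then $\rho_Q^2\le C\int_I(\fint_B|F|^\beta)^{2/\beta}dt$. Also $(\fint_B|F|^\beta)^{1/\beta}$ is bounded by $CH(x,t)$ for every $x\in B$, and by $r^{-d/q}\|F(t)\|_{L^q}$. Since $2d/q=d+1$, the sum in \eqref{eq:rho1} is at most
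\[
C\iint\sum_{r\in2^{\mathbb Z}}\min\big\{rH^2,\ r^{-d}\|F(t)\|_{L^q}^2\big\}\,dx\,dt
\le C\iint H^q\,\|F(t)\|_{L^q}^{2-q}\,dx\,dt\le C\|F\|_{L^{2,q}}^2 .
\]
For \eqref{eq:rho2}, note that $r_P^{d+1}\rho_P^\alpha=r_P^\kappa\|F\|^\alpha_{L^{\alpha,\beta}(P^*)}$. Since $\alpha\ge\beta$ and the $P^*\subset Q^*$ have bounded overlap, $\sum_P\|F\|^\alpha_{L^{\alpha,\beta}(P^*)}\le C\|F\|^\alpha_{L^{\alpha,\beta}(Q^*)}$.
\end{proof}

\begin{lemma}\label{lem:point}
Put $\delta_j=\rho_j+\sum_{i=0}^j\sum_{l=j}^n2^{\eta(j-i)}\rho_i\,\omega_l$. At every point,
\begin{equation}\label{eq:point}
M_n\le C\sum_{j=0}^n\delta_j,\qquad E_n\le C\sum_{j=0}^n2^{-\frac34(n-j)}\delta_j .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: comparison.} Let $k\ge j$, and let $c_k$ be the effective matrix of $A_{Q_k}$. We construct $h$, $c_k$-caloric near $Q_{j+1}$, with
\begin{equation}\label{eq:comp}
\|\nabla(v-h)\|_{Q_{j+1}}\le C\Big(\rho_j+M_j\sum_{l=j}^k\omega_l\Big).
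\end{equation}
Let $\tilde v$ be $\widehat A$-caloric near $Q_j$ and agree with $v$ on the parabolic boundary of $Q_j^*\cap\Cyl$. By \eqref{eq:exp}, the embedding \eqref{eq:emb} holds with $(a,b)=(\alpha',\beta')$. So the rescaled energy estimate gives $\|\nabla(v-\tilde v)\|_{Q_j}\le C\rho_j$. Let $h$ be $c_k$-caloric near $Q_{j+1}$ and agree with $\tilde v$ on the parabolic boundary of $Q_{j+1}^*\cap\Cyl$. The energy estimate, H\"older's inequality and \eqref{eq:meyers} give
\[
\|\nabla(\tilde v-h)\|_{Q_{j+1}}\le C\|(\widehat A-c_k)\nabla\tilde v\|_{Q_{j+1}}\le C\Big(\fint_{Q_j^*}|\widehat A-c_k|^s\Big)^{1/s}(M_j+\rho_j).
\]
By \eqref{eq:corr2} and $\|A_{Q_{l+1}}-A_{Q_l}\|_\infty\le C\omega_l$, the $L^s$ mean on the right is at most $C\min\{1,\sum_{l=j}^k\omega_l\}$. This proves \eqref{eq:comp}.

\emph{Step 2: slow growth of $M_j$.} Take $k=j$ and $N\ge2$. By \eqref{eq:schauder}, $\|\nabla h\|_{Q_{j+N}}\le C\|\nabla h\|_{Q_{j+1}}$ uniformly in $N$. Hence
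\[
M_{j+N}\le C_0M_j+C_N(\rho_j+\omega_jM_j),
\]
with $C_0$ independent of $N$. Fix $N$ with $C_0\le2^{\eta N/2}$, so that $M_{j+N}\le2^{\eta N/2}e^{C\omega_j}M_j+C\rho_j$. Iterate this, starting from $M_j\le C\rho_0$ for $j<N$, and apply \eqref{eq:osc2} with small $\gamma$. We obtain
\begin{equation}\label{eq:morrey}
M_j\le C\sum_{i=0}^j2^{\eta(j-i)/2}\exp\Big(C\sum_{l=i}^j\omega_l\Big)\rho_i\le C\sum_{i=0}^j2^{\eta(j-i)}\rho_i .
\end{equation}

\emph{Step 3: telescoping.} For $0\le j\le n-2$ let $h_j$ be given by Step 1 with $k=n$, and put $h_{-1}=0$, $\delta_{-1}=0$. By \eqref{eq:comp} and \eqref{eq:morrey}, $\|\nabla(v-h_j)\|_{Q_{j+1}}\le C\delta_j$. Each $h_j-h_{j-1}$ is $c_n$-caloric near $Q_{j+1}$, and
\[
\|\nabla(h_j-h_{j-1})\|_{Q_{j+1}}\le C(\delta_j+\delta_{j-1});
\]
for $j=0$ we use $M_0\le\rho_0$. By \eqref{eq:schauder}, on $Q_n^*\cap\Cyl$ the gradient of $h_j-h_{j-1}$ has size at most $C(\delta_j+\delta_{j-1})$ and oscillation at most $C2^{-\frac34(n-j)}(\delta_j+\delta_{j-1})$. Writing $v=(v-h_{n-2})+\sum_{j=0}^{n-2}(h_j-h_{j-1})$ gives \eqref{eq:point}.
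\end{proof}

\subsection{The trace inequality and boundary layers}

Call a positive measure $\nu$ on $\R^{d+1}$ \emph{admissible} if $\nu(Q)\le r_Q^{d+1}$ for all $Q\in\D_j$ with $0\le j\le n$.

\begin{theorem}\label{thm:trace}
Let $v$ solve \eqref{eq:v}. For every admissible $\nu$,
\[
\int M_n(v)^2\,d\nu+\ve^{-1}\|E_n(v)\|_{L^2}^2\le C\|F\|_{L^{2,q}}^2 .
\]
\end{theorem}

\begin{proof}
Normalize $\|F\|_{L^{2,q}}=1$. The function $\rho_i$ is constant on the cubes of $\D_i$. So \eqref{eq:osc1} and \eqref{eq:rho1} give $\|\rho_i\omega_l\|_{L^2}\le C2^{i-l}\|\rho_i\|_{L^2}\le C2^{i/2-l}$ for $l\ge i$. As $\eta<\frac12$, it follows that $\|\delta_j\|_{L^2}\le C2^{-j/2}$. Then \eqref{eq:point} yields $\|E_n\|_{L^2}\le C2^{-n/2}=C\ve^{1/2}$.

Next, summing over $j$ first in \eqref{eq:point}, we get
\[
M_n\le C\sum_{i=0}^n\rho_iW_i,\qquad W_i=1+\sum_{l=i}^n2^{\eta(l-i)}\omega_l .
\]
Let $Q\in\D_i$ and $i\le l\le n$. The function $\omega_l$ is bounded, and it is constant on the cubes $P\in\D_l$, for which $\nu(P)\le2^l|P|$. Since $\alpha'>2$, \eqref{eq:osc1} gives
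\[
\int_Q\omega_l^{\alpha'}d\nu\le C2^l\int_Q\omega_l^2\,dx\,dt\le C2^{-(l-i)}r_Q^{d+1}.
\]
Since $\eta<1/\alpha'$ and $W_i\ge1$, Minkowski's inequality shows that
\[
\int_QW_i^\alpha\,d\nu\le\int_QW_i^{\alpha'}d\nu\le Cr_Q^{d+1}.
\]
Apply this on each cube of $\D_j$ inside $Q$, where $i\le j\le n$. By \eqref{eq:rho2},
\[
\int_Q(\rho_jW_j)^\alpha\,d\nu\le C2^{-\kappa(j-i)}\,r_Q^{d+1}\rho_Q^\alpha .
\]
Now expand the square and use H\"older's inequality and \eqref{eq:rho1}:
\[
\int M_n^2\,d\nu\le C\sum_{i\le j}\sum_{Q\in\D_i}\rho_Q\,\|W_i\|_{L^{\alpha'}(Q,\nu)}\|\rho_jW_j\|_{L^\alpha(Q,\nu)}
\le C\sum_{i\le j}2^{-\kappa(j-i)/\alpha}\sum_{Q\in\D_i}r_Q^{d+1}\rho_Q^2\le C.\qedhere
\]
\end{proof}

Call $Q\in\D_n$ \emph{inner} if $Q^*\subset\Omega_T$. The \emph{neighbors} of $Q$ are the cubes of $\D_n$ that meet $Q^*$, including $Q$ itself. The boundary layer $\Gamma$ is the union of the cubes of $\D_n$ that meet $\Omega_T$ and have a neighbor that is not inner. Put $\lambda=\omega_n+\mathbf 1_\Gamma$, and for $v$ with $\nabla v\in L^2(\Cyl)$ define
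\[
e(v)=E_n(v)+\lambda M_n(v),\qquad
\cN_\ve(v)=\|M_n(v)\|_{L^{2,p}}+\ve^{-1/2}\big(\|\lambda^{1/2}M_n(v)\|_{L^2}+\|E_n(v)\|_{L^2}\big).
\]
Since $\lambda$ is bounded, $\|e(v)\|_{L^2}\le C\ve^{1/2}\cN_\ve(v)$.

\begin{corollary}\label{cor:layer}
\textup{(i)} If $v$ solves \eqref{eq:v}, then $\cN_\ve(v)\le C\|F\|_{L^{2,q}}$.

\textup{(ii)} There is a function $u$ on $\R^{d+1}$ with $\nabla u=\nabla u_0$ in $\Omega_T$ and $\cN_\ve(u)+\ve^{-1}\|E_n(u)\|_{L^{2,q}}\le C\cN$.
\end{corollary}

\begin{proof}
(i) Points of $\Gamma$ lie within $C\ve$ of $\partial\Omega$ in space, or within $C\ve^2$ of $\{0,T\}$ in time. So $|\Gamma\cap Q|\le C\ve r_Q^{d+1}$ when $\ve\le r_Q\le1$. By \eqref{eq:osc1}, also $\int_Q\omega_n\le C\ve r_Q^{d+1}$. Thus $(C\ve)^{-1}\lambda\,dx\,dt$ is admissible. So is $V\,dx\,dt$ whenever $V\ge0$ and $\|V\|_{L^{\infty,d}}\le1$, by H\"older's inequality. Since $(p/2)'=d$, the supremum of $\iint M_n^2V$ over such $V$ is $\|M_n\|_{L^{2,p}}^2$. Apply Theorem \ref{thm:trace}.

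(ii) Start from $u_0-\fint_\Omega u_0(\cdot,t)$. By Poincar\'e's inequality, its norm in $L^2(0,T;W^{2,q})\cap H^1(0,T;L^q)$ is at most $C\cN$. Apply a Sobolev extension operator in $x$, reflect evenly at $t=0$ and $t=T$, and cut off. This is the only place where the lower bound on $T$ is used. The result $u$ has compact support in $\Omega'\times\R$, for a ball $\Omega'\supset\Omega$ of fixed radius, and $U=|\nabla^2u|+|\partial_tu|$ satisfies $\|U\|_{L^{2,q}}\le C\cN$.

Theorem \ref{thm:trace} applies to $u$, with $\Omega'$ for $\Omega$, $A=\mathrm{Id}$ and $F=\partial_tu-\Delta_xu$. Enlarging the domain only increases $M_n$ and $E_n$, so $\cN_\ve(u)\le C\cN$ as in (i). Finally, \eqref{eq:poinc} gives $E_Q(u)\le C\ve(\fint_{Q^*}U^q)^{1/q}$ for $Q\in\D_n$. Sum the $q$-th powers over the cubes that contain a given time $t$, and let $I$ be the time interval of their $Q^*$. Since $q<2$,
\[
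\|E_n(u)(\cdot,t)\|_{L^q}^2\le C\ve^2\Big(\fint_I\|U\|_{L^q}^q\Big)^{2/q}\le C\ve^2\fint_I\|U\|_{L^q}^2 .
\]
Integration in $t$ completes the proof.
\end{proof}

\section{Convergence rates}\label{sec:rates}

The next lemma replaces the two-scale expansion. It uses no regularity of $u_0$ beyond finite energy.

\begin{lemma}\label{lem:glue}
Suppose that $u_\ve-u_0$ solves \eqref{eq:diff} with zero data on the parabolic boundary. Let $\nabla u\in L^2(\Cyl)$ and $\nabla u=\nabla u_0$ in $\Omega_T$. Then $u_\ve=u_0+\phi+w$, where $w$ has zero data on the parabolic boundary and
\[
(\partial_t+\cL_\ve)w=\dv G\quad\text{in }\Omega_T .
\]
With $\phi$ and $G$ extended by zero, every $Q\in\D_n$ satisfies
\begin{equation}\label{eq:glue}
\Big(\fint_Q|G|^2\Big)^{1/2}\le C\,e(u)|_Q,\qquad
\Big(\fint_Q|\nabla\phi|^2\Big)^{1/2}+\frac1\ve\Big(\fint_Q|\phi|^p\Big)^{1/p}\le CM_Q(u).
\end{equation}
In particular $\|\nabla w\|_{L^2}\le C\|G\|_{L^2}\le C\|e(u)\|_{L^2}$.
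\end{lemma}

\begin{proof}
Replace $u$ by $\ve^{-1}u(\ve x,\ve^2t)$, and likewise for the other functions. Then $\ve=1$ and the cells are unit cubes, while $M_Q$, $E_Q$ and $\omega_Q$ are unchanged. For a cell $P$ put $\xi_P=\fint_P\nabla u$ if $P$ is inner, and $\xi_P=0$ otherwise. Let $\chi_P,J_P,\sigma_P$ belong to the pair $(A_P,\xi_P)$ as in Lemma \ref{lem:corr}. Take a partition of unity $\varphi_P\in C_c^\infty(P^*)$ made of translates of one function, and define $K$ and $\phi$ by
\[
(K,-\phi)=\Div\sum_P\varphi_P\sigma_P .
\]
Both have compact support in $\Omega_T$, and skew-symmetry gives $\partial_t\phi=\dv K$. By \eqref{eq:diff}, $w=u_\ve-u_0-\phi$ solves the stated equation with
\[
G=A^\ve(\nabla u+\nabla\phi)-\widehat A\nabla u-K .
\]

Fix a cell $Q$. Only its neighbors $P$ contribute on $Q$, and for them $|\xi_P|\le M_Q(u)$. Since
\begin{equation}\label{eq:leib}
(K,-\phi)_l=\sum_P\Big(\varphi_P\,(J_P,-\chi_P)_l+\sum_k\partial_k\varphi_P\,(\sigma_P)_{kl}\Big),
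\end{equation}
estimate \eqref{eq:corr1} gives the bound on $\phi$, as well as $\|G\|_{L^2(Q)}\le CM_Q(u)$. This proves \eqref{eq:glue} if $Q\subset\Gamma$, and $G$ vanishes on $Q$ if $Q$ misses $\Omega_T$.

In the remaining case all neighbors $P$ of $Q$ are inner. Then $|\xi_P-\xi_Q|\le CE_Q(u)$ and $\|A_P-A_Q\|_\infty\le C\omega_Q$. As $\sum_P\varphi_P=1$, the difference $(K,-\phi)-(J_Q,-\chi_Q)$ is given by \eqref{eq:leib} with $J_P-J_Q$, $\chi_P-\chi_Q$ and $\sigma_P-\sigma_Q$ on the right. So \eqref{eq:corr2} yields
\[
\|K-J_Q\|_{L^2(Q)}+\|\nabla(\phi-\chi_Q)\|_{L^2(Q)}\le C\big(E_Q(u)+\omega_QM_Q(u)\big).
\]
Using $J_Q=A_Q(\xi_Q+\nabla\chi_Q)-\widehat{A_Q}\,\xi_Q$, we write
\begin{align*}
G={}&(A^\ve-\widehat A)(\nabla u-\xi_Q)+(A^\ve-A_Q)(\xi_Q+\nabla\chi_Q)-(\widehat A-\widehat{A_Q})\,\xi_Q\\
&+A^\ve\nabla(\phi-\chi_Q)-(K-J_Q).
\end{align*}
In $L^2(Q)$ the first term is at most $CE_Q(u)$. The second is at most $C\omega_QM_Q(u)$, by \eqref{eq:meas}, H\"older's inequality and \eqref{eq:corr1}. The third obeys the same bound by \eqref{eq:corr2}. The last two have just been estimated.
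\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $u$ from Corollary \ref{cor:layer}(ii), and $\phi,w,G$ from Lemma \ref{lem:glue}. On each time interval $I$ of the grid $\D_n$, the function $M_n(u)$ is independent of $t$. Since $p\ge2$, \eqref{eq:glue} gives
\[
\fint_I\|\phi\|_{L^p}^2\,dt\le\Big(\fint_I\|\phi\|_{L^p}^p\,dt\Big)^{2/p}\le C\ve^2\fint_I\|M_n(u)\|_{L^p}^2\,dt .
\]
Hence $\|\phi\|_{L^{2,p}}\le C\ve\cN$, and it remains to estimate $w$.

Let $F\in C_c^\infty(\Omega_T;\R^m)$ with $\|F\|_{L^{2,q}}=1$. Let $v_\ve$ solve $-\partial_tv_\ve+\cL_\ve^*v_\ve=F$ in $\Omega_T$, with zero lateral data and $v_\ve(T)=0$. Let $v_0$ solve $-\partial_tv_0+\cL_0^*v_0=F$ in $\Cyl$, with zero lateral data and $v_0=0$ for $t\ge T$. Reversing time turns these into forward problems for the matrix $A^*(x,-t;y,-\tau)$, whose effective matrix is $\widehat A(x,-t)^*$. This reflection respects the grids, the numbers $\omega_Q$ and the layer $\Gamma$. So Corollary \ref{cor:layer}(i) gives $\cN_\ve(v_0)\le C$, and Lemma \ref{lem:glue} gives a decomposition $v_\ve=v_0+\phi^*+w^*$ in $\Omega_T$.

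Test the equation of $w$ with $v_\ve$, and apply \eqref{eq:glue} on each cell:
\begin{align*}
\Big|\iint_{\Omega_T}w\cdot F\Big|
&=\Big|\iint_{\Omega_T}G\cdot\nabla(v_0+\phi^*+w^*)\Big|
\le C\iint e(u)\,M_n(v_0)+C\|e(u)\|_{L^2}\|e(v_0)\|_{L^2}\\
&\le C\|E_n(u)\|_{L^{2,q}}\|M_n(v_0)\|_{L^{2,p}}
+C\|\lambda^{1/2}M_n(u)\|_{L^2}\|\lambda^{1/2}M_n(v_0)\|_{L^2}\\
&\qquad+C\ve\,\cN_\ve(u)\,\cN_\ve(v_0).
\end{align*}
Each of the three terms is at most $C\ve\cN$ by Corollary \ref{cor:layer}. Taking the supremum over $F$ gives $\|w\|_{L^{2,p}}\le C\ve\cN$, and \eqref{eq:rate} follows.
\end{proof}

\end{document}
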